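\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\baselineskip=17pt

\title[Large values of $L(\sigma,\chi)$ for characters of fixed order]{A short proof of Lamzouri's bounds for large values of Dirichlet $L$-functions for characters of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we simplify the proof of two theorems of Lamzouri, which give large values of $L(\sigma,\chi)$, for $1/2<\sigma\leq 1$, among primitive characters $\chi$ of a given order. Both theorems follow, with their original constants, from the pigeonhole principle and one elementary inequality, which compares $L(\sigma,\chi)$ with the sum of $n^{-\sigma}$ over any finite set on which $\chi=1$. We need no truncation of the Dirichlet series and no estimate for the tail of a sum over smooth numbers. At $\sigma=1$, the trivial bound for character sums also replaces the P\'olya--Vinogradov inequality.
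\end{abstract}

\maketitle

\section{Introduction}

How large an $L$-function can be to the right of the critical line is an old question, which for quadratic characters at $s=1$ is tied to the size of class numbers. We write $\log_j$ for the logarithm iterated $j$ times. For fixed $1/2<\sigma<1$, Montgomery \cite{Mo77} showed that $\log|\zeta(\sigma+it)|\gg(\log t)^{1-\sigma}(\log_2 t)^{-\sigma}$ for arbitrarily large $t$. Aistleitner, Mahatab and Munsch \cite{AMM19} found values of $|\zeta(1+it)|$ as large as $e^{\gamma}(\log_2 t+\log_3 t+O(1))$. Both bounds are expected to have the correct shape, and their counterparts for the characters to a large prime modulus are due to Aistleitner, Mahatab, Munsch and Peyrot \cite{AMMP19}.

For characters of fixed order, results of this quality were first proved under the Generalized Riemann Hypothesis. The quadratic case was treated by Granville and Soundararajan \cite{GrSo03}, Lamzouri \cite{La11}, and Darbar and Maiti \cite{DaMa25}, and the cubic case at $s=1$ by Darbar, David, Lal\'in and Lumley \cite{DDLL24}.

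Recently, Lamzouri \cite{La26} removed the hypothesis, for every order $g\geq2$. As in his earlier paper \cite{La17}, he sorts characters of order $g$ and prime conductor into classes according to their values at the primes up to some $y$, and considers quotients of two characters from the same class. His key observation is that the mean value of these quotients at any integer is almost non-negative. To exploit it, he bounds the total number of quotients from below by the Cauchy--Schwarz inequality, truncates their Dirichlet series by the P\'olya--Vinogradov inequality, and completes the $y$-smooth part of the truncated series to an Euler product by Rankin's trick. Quotients of characters also appear in the work of Darbar, Kerr, Munsch and Shparlinski \cite{DKMS26}, who apply the resonance method to thin sets of characters to a single prime modulus.

Our purpose is to give a shorter route to the results of \cite{La26}. We keep Lamzouri's quotients and his positivity observation, but we use a single class and we do not truncate. Instead, we remove from the full Dirichlet series a finite set $\A$ of integers at which all the quotients equal $1$. This changes each character sum by at most $|\A|$, however large the elements of $\A$ may be. We can therefore choose $\A$ so that $\sum_{n\in\A}n^{-\sigma}$ is estimated at sight, and there is no tail to bound. The count of the family, the truncation and Rankin's trick all drop out. At $\sigma=1$ our error term depends only logarithmically on the size of the character sums, so that periodicity is enough to prove the first theorem.

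\begin{thm}[Lamzouri]\label{Thm:Main1}
Fix an integer $g\geq 2$. For all large $x$, some primitive character $\chi$ of order $g$, with conductor in $[x/4,x]$, satisfies
$$
\re L(1,\chi)\geq e^{\gamma}\left(\log_2 x+\log_3 x-\log(2\log g)+o(1)\right).
$$
\end{thm}

A different choice of $\A$, together with the P\'olya--Vinogradov inequality, gives the second.

\begin{thm}[Lamzouri]\label{Thm:Main2}
Fix an integer $g\geq 2$ and a real number $1/2<\sigma<1$. For all large $x$, some primitive character $\chi$ of order $g$, with conductor in $[x/4,x]$, satisfies
$$
\re L(\sigma,\chi)\geq \exp\left(\big(C_g(\sigma)+o(1)\big)\frac{(\log x)^{1-\sigma}}{(\log_2 x)^{\sigma}}\right),
\qquad
C_g(\sigma):=\frac{1}{1-\sigma}\left(\frac{\sigma-1/2}{\sigma\log g}\right)^{1-\sigma}.
$$
\end{thm}

Apart from the P\'olya--Vinogradov inequality, we quote only classical estimates for primes, which are stated where they are used; see \cite{MoVa07}. Implied constants may depend on $g$ and $\sigma$.

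\section{Proof of Theorems \ref{Thm:Main1} and \ref{Thm:Main2}}

\begin{lem}\label{Lem:Main}
Let $M\geq 1$, let $\psi_1,\dots,\psi_{M+1}$ be Dirichlet characters, and let $\A$ be a non-empty finite set of positive integers. Suppose that for all $i\neq j$ the character $\chi_{ij}:=\psi_i\overline{\psi_j}$ equals $1$ on $\A$ and satisfies
\begin{equation}\label{Eq:B}
|\A|+\Big|\sum_{n\leq t}\chi_{ij}(n)\Big|\leq B\qquad\text{for all } t\geq 1.
\end{equation}
Then
$$
\max_{i\neq j}\re L(\sigma,\chi_{ij})\geq \sum_{n\in\A}\frac{1}{n^{\sigma}}-E,
\quad\text{where}\quad
E:=\begin{cases}
\dfrac{1+\log(BM)}{M} & \text{if } \sigma=1,\\[1em]
\dfrac{B^{1-\sigma}}{(1-\sigma)M^{\sigma}} & \text{if } 0<\sigma<1.
\end{cases}
$$
\end{lem}

\begin{proof}
Let $a(n)$ be the mean of $\chi_{ij}(n)$ over the $M(M+1)$ ordered pairs $i\neq j$. Then
\begin{equation}\label{Eq:Positivity}
a(n)=\frac{1}{M(M+1)}\bigg(\Big|\sum_{i}\psi_i(n)\Big|^2-\sum_i|\psi_i(n)|^2\bigg)\geq-\frac1M.
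\end{equation}
The sum $R(t):=\sum_{n\leq t,\ n\notin\A}a(n)$ satisfies $R(t)\geq -t/M$ by \eqref{Eq:Positivity}, and $|R(t)|\leq B$ by \eqref{Eq:B}. By partial summation, the mean of $L(\sigma,\chi_{ij})$ is therefore
$$
\sum_{n\in\A}\frac{1}{n^{\sigma}}+\sigma\int_1^{\infty}\frac{R(t)}{t^{1+\sigma}}\,dt
\geq
\sum_{n\in\A}\frac{1}{n^{\sigma}}-\bigg(\frac{\sigma}{M}\int_1^{BM}\frac{dt}{t^{\sigma}}+\frac{B}{(BM)^{\sigma}}\bigg),
$$
and the expression in parentheses is at most $E$.
\end{proof}

Inequality \eqref{Eq:Positivity} is the almost-positivity of \cite{La26} for a single class. The same computation underlies Plotkin's bound \cite{Pl60} in coding theory.

We now choose the characters, by the pigeonhole argument of \cite{La17}. Fix $1/2<\sigma\leq 1$, let $x$ be large, and put
\begin{equation}\label{Eq:M}
M:=\big\lfloor x^{(1-\sigma)/(2\sigma)}(\log x)^3\big\rfloor.
\end{equation}
Let $k$ be the largest integer with $g^kM\leq \sqrt{x}/(\log x)^2$, and let $y$ be the $k$-th prime. Since $y\sim k\log k$, we have
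\begin{equation}\label{Eq:y}
k\sim\frac{\sigma-1/2}{\sigma\log g}\log x
\qquad\text{and}\qquad
y\sim\frac{\sigma-1/2}{\sigma\log g}\log x\log_2 x.
\end{equation}

The number of primes $q\equiv1\pmod g$ in $(\sqrt x/2,\sqrt x]$ is asymptotic to $\sqrt x/(\phi(g)\log x)$, so it exceeds $g^kM$. For each such $q$, pick a character of order $g$ modulo $q$. As $q>y$, its values at the $k$ primes $p\leq y$ are $g$-th roots of unity. Hence some $M+1$ of these characters, say $\psi_1,\dots,\psi_{M+1}$ with moduli $q_1,\dots,q_{M+1}$, agree at every prime $p\leq y$. For $i\neq j$, the Chinese remainder theorem shows that $\chi_{ij}=\psi_i\overline{\psi_j}$ is primitive of order $g$, with conductor $q_iq_j\in[x/4,x]$. Moreover $\chi_{ij}(n)=1$ whenever $n$ has no prime factor above $y$, so in Lemma \ref{Lem:Main} we may take $\A$ to be any non-empty finite set of such integers.

\begin{proof}[Proof of Theorem \ref{Thm:Main1}]
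Let $\sigma=1$, and let $\A$ be the set of divisors of $\prod_{p\leq y}p^k$. The partial sums of $\chi_{ij}$ are bounded by its modulus, so \eqref{Eq:B} holds with $B=(k+1)^k+x$. Since $\log B\ll\log x\log_2x$ and $M=\lfloor(\log x)^3\rfloor$, we have $E=o(1)$. On the other hand,
$$
\sum_{n\in\A}\frac1n=\prod_{p\leq y}\frac{1-p^{-k-1}}{1-p^{-1}}
\geq\Big(1-\frac{k}{2^{k}}\Big)\prod_{p\leq y}\Big(1-\frac1p\Big)^{-1}=e^{\gamma}\log y+o(1),
$$
because the last product is $e^{\gamma}\log y+O(1/\log y)$ by the prime number theorem with its classical error term. By \eqref{Eq:y} we have $\log y=\log_2x+\log_3x-\log(2\log g)+o(1)$, and the theorem follows from Lemma \ref{Lem:Main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main2}]
Let $1/2<\sigma<1$. The prime number theorem and \eqref{Eq:y} give
$$
S:=\sum_{p\leq y}\frac{1}{p^{\sigma}}\sim\frac{y^{1-\sigma}}{(1-\sigma)\log y}\sim C_g(\sigma)\frac{(\log x)^{1-\sigma}}{(\log_2x)^{\sigma}}.
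$$
Put $r=\lfloor S\rfloor$, and let $\A$ be the set of products of $r$ primes $p\leq y$, with repetitions allowed. Then $|\A|\leq k^r=x^{o(1)}$. The P\'olya--Vinogradov inequality states that the partial sums of a non-principal character modulo $Q$ are $O(\sqrt Q\log Q)$. Thus \eqref{Eq:B} holds with $B\ll\sqrt x\log x$, and \eqref{Eq:M} yields $E\ll(\log x)^{1-4\sigma}=o(1)$. When $S^r$ is multiplied out, each $n\in\A$ arises at most $r!$ times. Hence, by Stirling's formula,
$$
\sum_{n\in\A}\frac{1}{n^{\sigma}}\geq\frac{S^r}{r!}\geq\frac{r^r}{r!}=\exp\big((1+o(1))S\big),
$$
and the theorem follows from Lemma \ref{Lem:Main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM19} C. Aistleitner, K. Mahatab and M. Munsch, \emph{Extreme values of the Riemann zeta function on the $1$-line}, Int. Math. Res. Not. IMRN (2019), no. 22, 6924--6932.

\bibitem{AMMP19} C. Aistleitner, K. Mahatab, M. Munsch and A. Peyrot, \emph{On large values of $L(\sigma,\chi)$}, Q. J. Math. \textbf{70} (2019), 831--848.

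\bibitem{DDLL24} P. Darbar, C. David, M. Lal\'in and A. Lumley, \emph{Asymmetric distribution of extreme values of cubic $L$-functions at $s=1$}, J. Lond. Math. Soc. (2) \textbf{110} (2024).

\bibitem{DKMS26} P. Darbar, B. Kerr, M. Munsch and I. E. Shparlinski, \emph{Large values of $L(\sigma,\chi)$ over ratio sets of thin sets of characters}, arXiv:2604.02960 (2026).

\bibitem{DaMa25} P. Darbar and G. Maiti, \emph{Large values of quadratic Dirichlet $L$-functions}, Math. Ann. (2025).

\bibitem{GrSo03} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem{La11} Y. Lamzouri, \emph{On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$}, Int. Math. Res. Not. IMRN (2011), no. 23, 5449--5503.

\bibitem{La17} Y. Lamzouri, \emph{Large values of $L(1,\chi)$ for $k$-th order characters $\chi$ and applications to character sums}, Mathematika \textbf{63} (2017), 53--71.

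\bibitem{La26} Y. Lamzouri, \emph{A note on large values of Dirichlet $L$-functions for characters of fixed order at $1/2<\sigma\leq 1$}, arXiv:2606.09818 (2026).

\bibitem{Mo77} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. \textbf{52} (1977), 511--518.

\bibitem{MoVa07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Pl60} M. Plotkin, \emph{Binary codes with specified minimum distance}, IRE Trans. Inform. Theory \textbf{6} (1960), 445--450.

\end{thebibliography}

\end{document}
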